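\documentclass[11pt,letterpaper]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Cover}{\operatorname{Cover}}
\newcommand{\Extend}{\operatorname{Extend}}

\title{Approximating Submodular Orienteering\\ via Greedy Set Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  In Submodular Orienteering, one looks for a walk of bounded length between
  two vertices of a directed graph whose vertex set has the largest value
  under a monotone submodular function. Rohwedder showed that a
  $2^{O(\sqrt{\log n\,\log\log n})}$-approximation can be computed
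  deterministically in polynomial time. We give a short, self-contained proof
  of this theorem.

  The algorithm is a five-line recursion that chooses its subproblems by
  greedy set cover. It works directly with the distances of the input graph.
  No lengths are rounded, no budget violation has to be repaired, and nothing
  has to be derandomized.
\end{abstract}

\section{Introduction}

An instance of Submodular Orienteering consists of a directed graph $G=(V,A)$
on $n$ vertices, nonnegative rational arc lengths, two vertices $s$ and $t$, a
rational budget $C$, and a monotone submodular function
$f:2^V\to\mathbb Q_{\ge0}$. An oracle supplies the values of $f$, each with
polynomially many bits. A walk is \emph{feasible} if it leads from $s$ to $t$
and has length at most $C$. Its value is the value of its vertex set, and
$\OPT$ is the largest value of a feasible walk.

Chekuri and P\'al~\cite{CP05} introduced the problem and gave an
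$O(\log n)$-approximation in quasi-polynomial time. In polynomial time,
Rohwedder and Zenklusen~\cite{RZ26} achieved the ratio $O(n^\varepsilon)$ for
any fixed $\varepsilon>0$, and Rohwedder~\cite{Roh26} then proved the
following subpolynomial bound.

\begin{theorem}
  \label{thm:main}
  Given an instance of Submodular Orienteering that has a feasible walk, one
  can compute, deterministically and in polynomial time, a feasible walk $P$
  with
  \[
    f(P)\ge2^{-O(\sqrt{\log n\,\log\log n})}\OPT.
  \]
\end{theorem}

Belgi and Nutov~\cite{BN26} have since improved the ratio to $O(\log n)$, which
gives a second proof of Theorem~\ref{thm:main}. Our aim is a proof that is
simpler than both; we do not match the logarithmic ratio. The proof consists of
one application of greedy set cover and one induction, and it uses no result
from these papers. The algorithm makes $n^{2+o(1)}$ oracle queries.

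\subsection{Technical overview and comparison to previous algorithms}
\label{sec:overview}

The recursive algorithms of~\cite{CP05} and~\cite[Appendix~A]{RZ26} build a
walk piece by piece. Each partial walk gives its own marginal objective and so
needs its own recursive call. This costs a polynomial factor in running time
at every level of the recursion.

Rohwedder~\cite{Roh26} recurses on the value still to be collected and gives
the calls for different partial walks disjoint sets of vertices. These sets
form a partition into rooted subgraphs, of which any path meets only
$O(\log^2n)$. The partition comes from a random ordering of the vertices,
derandomized by conditional expectations. It captures reachability but not
length, so the budget must be removed first. This is done by passing to a
layered graph, guessing a vertex of minimum slack, rounding reduced lengths,
copying each vertex for every possible arrival time, and finally repairing a
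walk that may exceed the budget. The objective is also perturbed to exclude
small marginal values.

Belgi and Nutov~\cite[Section~3]{BN26} likewise guess a slack, round, and
repair. They then run a search that may rewrite a suffix of the walk built so
far, and analyze it with a residual reward defined as a minimum over all
prefixes. The core of their proof is a separate lemma on history search
(Lemma~6 there, proved in their Appendix~A), which adapts a technique of
Hajiaghayi and Yun. It provides a search with polynomially many states in
which every execution of $N$ steps rewrites only $O(N\log N)$ positions.

We keep Rohwedder's plan of recursing on value and restricting each call to a
subset of the vertices, but we let the subsets \emph{overlap}. The running time
depends only on their total size, so choosing them becomes a weighted set cover
problem. Overlap also removes the need to discretize lengths. Suppose that a
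vertex $v$ ranks the current partial walks by how early they can reach it.
Whenever the optimal walk arrives at $v$, the partial walks that can match this
time form an initial segment of the ranking. It turns out to be enough to know
the size of that segment up to a factor of two, and we can afford to prepare
for all $O(\log n)$ possibilities.

To state this precisely, let $\dist$ be the shortest-path distance in $G$. A
\emph{route} is a sequence of vertices $X=(x_0,\ldots,x_m)$ with $x_0=s$;
repetitions are allowed. Its length is
$\ell(X)=\sum_{i=1}^m\dist(x_{i-1},x_i)$, and $X\circ v$ is $X$ with $v$
appended. For the analysis, fix an optimal walk $P^*$ with vertex set $V^*$.
For $v\in V^*$, let $\ell^*(v)$ be the length of $P^*$ up to its first visit
to $v$. We say that
\begin{itemize}
  \item a route $X$ is \emph{on time} for $v\in V^*$ if
    $\ell(X\circ v)\le\ell^*(v)$;
  \item a pair $(X,U)$ of a route and a vertex set \emph{serves}
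    $S\subseteq V^*$ if $S\subseteq U$ and $X$ is on time for every vertex
    of $S$.
\end{itemize}
Throughout, $q=\lfloor\log n\rfloor+1$.

\begin{lemma}
  \label{lem:cover}
  Given a finite set $\mathcal R$ of routes and a set $U\subseteq V$, we can
  compute in deterministic polynomial time, without knowing $P^*$, a list
  $\Cover(\mathcal R,U)$ of pairs $(Y,W)$ with $Y\in\mathcal R$ and
  $\emptyset\ne W\subseteq U$ such that:
  \begin{enumerate}
    \item The sizes $|W|$ sum to at most $2q^2|U|$.
    \item Let $S\subseteq U\cap V^*$, and suppose that for each $v\in S$ some
      route in $\mathcal R$ is on time for $v$. Then $S$ can be partitioned
      into at most $q$ sets, each served by a pair in the list.
  \end{enumerate}
\end{lemma}

The algorithm gains $b^j$ units of value by gaining $b^{j-1}$ units in each of
$b$ rounds, and Lemma~\ref{lem:cover} selects the recursive calls of a round.
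With $d$ levels and $b^d\approx n$, there are about $n(2bq^2)^d$ calls and the
approximation ratio is $O(dbq^d)$. Balancing $b$ against $q^d$ gives the
theorem.

\subsection{Other related work}

Several of our ingredients have appeared before. Splitting a walk into many
pieces per level is from~\cite[Appendix~A]{RZ26}, which builds on unpublished
work of Fischer and Rohwedder. Minimizing length for a prescribed value is the
device of the knapsack dynamic program, and it is used for this problem
in~\cite{CP05}. In the proof of Lemma~\ref{lem:cover}, we group the optimal
vertices by the logarithm of their number of on-time routes. This follows the
grouping by number of ancestors in~\cite[Section~6]{Roh26}, whose construction
rests on the least-element mapping of Cohen~\cite{Coh97}. From the credit rule
of~\cite[Section~3.3]{BN26} we take the bookkeeping in which each step earns
one nominal unit, a valuable vertex may pay for several steps, and each missed
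vertex costs one unit.

Covers by clusters with small overlap go back to Awerbuch and
Peleg~\cite{AP90}. Greedily hitting the nearest neighbors of every vertex is a
standard tool for approximate shortest paths~\cite{ACIM99,TZ05}. The analysis
of greedy weighted set cover is due to Chv\'atal~\cite{Chv79}; we include the
few lines that we need.

\subsection{Notation}
\label{sec:notation}

Logarithms are binary. We assume $n\ge2$, since the case $n=1$ is trivial.

\paragraph{Submodular functions.}
Inside $f$, a route stands for its vertex set. Monotonicity means
$f(S)\le f(T)$ for $S\subseteq T$, and submodularity means
$f(S)+f(T)\ge f(S\cup T)+f(S\cap T)$. If $f(X)\ge\tau$, the two properties give
$f(X\cup S)+f(X\cup T)\ge f(X\cup S\cup T)+\tau$. In other words,
\begin{equation}
  \label{eq:subadditive}
  g(S)=f(X\cup S)-\tau
  \qquad\text{satisfies}\qquad
  g(S\cup T)\le g(S)+g(T).
\end{equation}
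The case $X=\emptyset$, $\tau=0$ shows that $f$ itself is subadditive.

\paragraph{Graphs and routes.}
We have $\dist(v,v)=0$, and $\dist(u,v)=\infty$ if $u$ cannot reach $v$. A
route $X$ is \emph{feasible} if $\ell(X\circ t)\le C$. Joining consecutive
entries of $X\circ t$ by shortest paths then gives a feasible walk of value at
least $f(X)$.

If $X$ is on time for $u$, the triangle inequality gives
$\ell(X\circ v)\le\ell^*(u)+\dist(u,v)$ for every vertex $v$. Comparing
$\dist(u,v)$ with the continuation of $P^*$ after its first visit to $u$, we
obtain two facts.
\begin{enumerate}
  \item[(R1)] A route that is on time for $u$ is on time for every vertex of
    $V^*$ whose first visit comes after that of $u$.
  \item[(R2)] A route that is on time for some vertex of $V^*$ is feasible.
\end{enumerate}

\subsection{Organisation}

We state the algorithm in Section~\ref{sec:algorithm} and analyze the value it
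collects in Section~\ref{sec:guarantee}. Section~\ref{sec:runtime} derives
Theorem~\ref{thm:main}, and Section~\ref{sec:cover} contains the proof of
Lemma~\ref{lem:cover}.

\section{Algorithm}
\label{sec:algorithm}

Fix an integer $b\ge2$. The procedure below receives a route of value at least
$\tau$ and tries to raise its value to $\tau+b^j$ by appending vertices of $U$.
Distances always refer to the whole graph $G$.

\medskip\noindent
\begin{minipage}{\linewidth}
  \hrule\smallskip
  \textbf{Algorithm 1:} $\Extend(X,U,\tau,j)$
  \par\smallskip\hrule\medskip
  \textbf{Input:} A route $X$, a nonempty set $U\subseteq V$, and integers
  $\tau,j\ge0$ with $f(X)\ge\tau$.\par
  \textbf{Output:} A possibly empty set of routes. Each consists of $X$
  followed by $b^j$ further entries and has value at least $\tau+b^j$.
  \begin{tabbing}
    \hspace{1.5em}\=\hspace{1.5em}\=\kill
    1\>\textbf{if} $j=0$, \textbf{return}
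      $\{X\circ v: v\in U,\ f(X\circ v)\ge\tau+1\}$\\[2pt]
    2\>$\mathcal R_0\leftarrow\{X\}$\\[2pt]
    3\>\textbf{for} $i=0,\ldots,b-1$ \textbf{do}\\[2pt]
    4\>\>$\mathcal R_{i+1}\leftarrow
      \bigcup_{(Y,W)\in\Cover(\mathcal R_i,U)}
      \Extend(Y,\,W,\,\tau+ib^{j-1},\,j-1)$\\[2pt]
    5\>\textbf{return} $\mathcal R_b$
  \end{tabbing}
  \hrule
\end{minipage}
\medskip

By induction on $j$ and then on $i$, every route in $\mathcal R_i$ consists of
$X$ followed by $ib^{j-1}$ entries and has value at least $\tau+ib^{j-1}$. The
recursive calls therefore receive valid inputs, and the output has the stated
form.

\section{Approximation guarantee}
\label{sec:guarantee}

We show that if a call fails to keep pace with a part of the optimal walk, then
that part has little value. Put $\beta_j=jb^{j+1}q^j$. Then $\beta_0=0$, and
for $j\ge1$,
\begin{equation}
  \label{eq:beta}
  bq\,(b^j+\beta_{j-1})=b^{j+1}q+(j-1)b^{j+1}q^j\le\beta_j.
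\end{equation}

\begin{lemma}
  \label{lem:recursive}
  Let $(X,U)$ serve a nonempty set $S\subseteq V^*$, and let $f(X)\ge\tau$. If
  no route returned by $\Extend(X,U,\tau,j)$ is on time for any vertex of $S$,
  then
  \[
    f(X\cup S)-\tau\le|S|+\beta_j.
  \]
\end{lemma}

\begin{proof}
  Write $g(T)=f(X\cup T)-\tau$. We use induction on $j$.

  Let $j=0$ and $v\in S$. Since $X$ is on time for $v$, so is $X\circ v$. This
  route is therefore not returned, although $v\in U$. Hence $g(\{v\})<1$, and
  \eqref{eq:subadditive} gives $g(S)\le|S|$.

  Now let $j\ge1$. For $v\in S$, let $i(v)$ be the largest index $i$ such that
  some route in $\mathcal R_i$ is on time for $v$. It exists because
  $\mathcal R_0=\{X\}$, and it is less than $b$ by assumption. For each
  $i\in\{0,\ldots,b-1\}$, partition $\{v\in S:i(v)=i\}$ using the second
  property of $\Cover(\mathcal R_i,U)$. Altogether, this partitions $S$ into at
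  most $bq$ nonempty pieces.

  Consider a piece $T$ with index $i$ and a pair
  $(Y,W)\in\Cover(\mathcal R_i,U)$ that serves it. The recursive call for this
  pair returns a subset of $\mathcal R_{i+1}$. By the maximality of $i(v)$,
  none of these routes is on time for a vertex of $T$, so the induction
  hypothesis applies. Since $Y$ extends $X$, we get
  \[
    g(T)\le f(Y\cup T)-\tau
    \le ib^{j-1}+|T|+\beta_{j-1}
    \le|T|+b^j+\beta_{j-1}.
  \]
  Summing over the pieces and using \eqref{eq:subadditive} and
  \eqref{eq:beta} yields
  \[
    g(S)\le|S|+bq\,(b^j+\beta_{j-1})\le|S|+\beta_j.\qedhere
  \]
\end{proof}

\begin{corollary}
  \label{cor:output}
  Let $d$ be an integer with $b^d\ge n$, and let $\alpha=1+dbq^d$. If
  $\OPT>\alpha b^d$, then $\Extend((s),V,0,d)$ returns at least one feasible
  route, and this route has value at least $b^d$.
\end{corollary}

\begin{proof}
  The pair $((s),V)$ serves $V^*$, and
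  $f(V^*)>\alpha b^d\ge|V^*|+\beta_d$. By Lemma~\ref{lem:recursive}, some
  returned route is on time for a vertex of $V^*$. It is feasible by (R2), and
  every returned route has value at least $b^d$.
\end{proof}

\section{Running time and proof of the main theorem}
\label{sec:runtime}

\paragraph{Choice of parameters.}
Let $d$ be the least positive integer with $q^{d^2}\ge n$, and let $b$ be the
least positive integer with $b^d\ge n$. Thus
$d=\lceil\sqrt{\log n/\log q}\,\rceil$ and $2\le b\le2n^{1/d}$. Both $\log b$
and $d\log q$ are $O(\sqrt{\log n\,\log\log n})$, so
\[
  \alpha=1+dbq^d=2^{O(\sqrt{\log n\,\log\log n})}.
\]

\paragraph{Choice of the unit of value.}
Let $M$ be the largest value $f(\{v\})$ of a vertex with
$\dist(s,v)+\dist(v,t)\le C$. Monotonicity and subadditivity give
$M\le\OPT\le nM$. If $M=0$, a shortest $s$--$t$ path is optimal. Otherwise, for
each $\gamma\in\{2^{i-1}M:i=0,\ldots,q\}$, run $\Extend((s),V,0,d)$ with $f$
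multiplied by $\alpha b^d/\gamma$. Among all feasible routes returned, take one
that maximizes the original $f$, and output its walk.

Since $2^q>n$, one of the guesses satisfies $\gamma<\OPT\le2\gamma$. For this
guess, the scaled optimum exceeds $\alpha b^d$. Corollary~\ref{cor:output} then
provides a feasible route of scaled value at least $b^d$. Its original value
is at least $\gamma/\alpha\ge\OPT/(2\alpha)$.

\paragraph{Number of recursive calls.}
Consider one of the $q+1$ runs. By the first property in
Lemma~\ref{lem:cover}, the children of a call with vertex set $U$ have vertex
sets of total size at most $2bq^2|U|$. The total size on any level of the
recursion is therefore at most
\[
  K=n(2bq^2)^d\le n^2(4q^2)^d=n^{2+o(1)}.
\]
All these sets are nonempty, so there are at most $(d+1)K$ calls. Only line~1
creates routes or queries the oracle, and it does so at most $K$ times in
total. Each call thus applies Lemma~\ref{lem:cover} at most $b$ times, to at
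most $K$ routes each time. A route has at most $b^d+1\le K$ entries, so its
length has polynomial encoding size. The running time is polynomial, and
Theorem~\ref{thm:main} follows once Lemma~\ref{lem:cover} is proved.

\section{Greedy cover}
\label{sec:cover}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
  Among the routes of $\mathcal R$ with the same last vertex, keep only a
  shortest one. Now $|\mathcal R|\le n$, and every vertex that had an on-time
  route still has one. For each $v\in U$, sort the routes $Y\in\mathcal R$ by
  nondecreasing $\ell(Y\circ v)$, breaking ties in a fixed way. Let
  $\rank_v(Y)\in\{1,\ldots,|\mathcal R|\}$ be the position of $Y$, and define
  \[
    N_k(Y)=\{v\in U:\rank_v(Y)\le k\}.
  \]
  There are at most $q$ values $k\in\{1,2,4,\ldots\}$ with $k\le|\mathcal R|$.
  For each of them, we greedily cover $U$ by sets $N_k(Y)$, where $N_k(Y)$
  costs $|N_{2k}(Y)|$. For every chosen $Y$, we put the pair $(Y,N_{2k}(Y))$ in
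  the list.

  \smallskip\noindent
  \emph{Total size.}
  Fix $k$, and let $Z\ne\emptyset$ be the set of vertices not yet covered. Each
  vertex of $U$ lies in $N_k(Y)$ for exactly $k$ routes $Y$, and in $N_{2k}(Y)$
  for at most $2k$ routes. Hence
  \[
    \sum_{Y\in\mathcal R}|N_k(Y)\cap Z|=k|Z|
    \qquad\text{and}\qquad
    \sum_{Y\in\mathcal R}|N_{2k}(Y)|\le2k|U|.
  \]
  The greedy rule picks, among the sets that meet $Z$, one with the least cost
  per newly covered vertex. By the two sums, it pays at most $2|U|/|Z|$ for
  each such vertex. Number the vertices of $U$ in reverse order of being
  covered. When vertex number $m$ is covered we have $|Z|\ge m$, so the total
  cost for this $k$ is at most
  \[
    2|U|\sum_{m=1}^{|U|}\frac1m\le2q|U|,
  \]
  where we use $|U|<2^q$. Summing over $k$ proves the first property.

  \smallskip\noindent
  \emph{Serving $S$.}
  For $v\in S$, let $a(v)\ge1$ be the number of routes in $\mathcal R$ that are
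  on time for $v$. Because $v$ ranks the routes by arrival time,
  \begin{equation}
    \label{eq:rank}
    Y\text{ is on time for }v
    \quad\Longleftrightarrow\quad
    \rank_v(Y)\le a(v).
  \end{equation}
  The sets $S_k=\{v\in S:k\le a(v)<2k\}$, for the at most $q$ values of $k$
  above, partition $S$. Suppose that $S_k$ is nonempty, and let $u$ be the
  vertex of $S_k$ that $P^*$ visits first. The cover for $k$ contains a set
  $N_k(Y)$ with $u\in N_k(Y)$. Then $\rank_u(Y)\le k\le a(u)$, so $Y$ is on
  time for $u$. By (R1), it is on time for every $v\in S_k$. Now
  \eqref{eq:rank} gives $\rank_v(Y)\le a(v)<2k$ for all these $v$, that is,
  $S_k\subseteq N_{2k}(Y)$. The pair $(Y,N_{2k}(Y))$ therefore serves $S_k$.
\end{proof}

\section*{AI methodology statement}

The argument and the text were produced by Claude, an AI model. The proofs have
not been refereed or checked by a proof assistant.

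\end{document}
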